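\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\up}{{\vartriangle}}
\newcommand{\dn}{{\triangledown}}

\begin{document}

\title{A one-variable proof of the shuffling theorem for doubly-dented hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shuffling theorem of Lai and Rohatgi describes how the number of lozenge
tilings of a hexagon changes when the unit triangles removed along its
horizontal axis are reoriented. The shortest known proofs quote a product
formula for dented semihexagons that is equivalent to the theorem. We prove the
strongest version, with flips, barriers and $q$-weights, directly from the
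definition of a tiling. Sliding one dent by one step shows that the signed
tiling count is a polynomial in the position of that dent, whose zeros are the
other dents. The proof uses no graphical condensation, determinants, symmetric
functions or earlier enumerations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacMahon \cite{Mac}, the plane partitions in an
$a\times b\times c$ box have the volume generating function
\begin{equation}\label{PPq}
\PP_q(a,b,c):=\prod_{i=1}^{a}\prod_{j=1}^{b}\prod_{k=1}^{c}
\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}.
\end{equation}
Its limit $\PP(a,b,c)$ as $q\to1$ counts the lozenge tilings of a hexagon with
sides $a,b,c,a,b,c$.

There is a companion formula for half of a hexagon. Take a lattice trapezoid
with $m$ rows, and remove from its long base the up-pointing unit triangles (the
\emph{dents}) at the positions $A=\{a_1<\dots<a_m\}$. Cohn, Larsen and Propp
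\cite[Proposition 2.1]{CLP} showed that this \emph{dented semihexagon} has
$V(A)$ tilings, where $V(A)$ is the limit as $q\to 1$ of
\begin{equation}\label{Vq}
V_q(A):=\prod_{1\le i<j\le m}\frac{q^{a_j}-q^{a_i}}{q^j-q^i}.
\end{equation}
We use \eqref{PPq} and \eqref{Vq} only as notation, and assume neither
enumeration.

Lai and Rohatgi \cite{LR} studied hexagons with dents of both orientations along
a horizontal axis. They found that reorienting the dents multiplies the tiling
number by an explicit product. Their proof is an induction by Kuo condensation
\cite{Kuo}, with the weighted semihexagon formula in the base cases. Byun
\cite{Byun} and Fulmek \cite{Ful} gave the simplest proofs known to us. They cut
the hexagon along the axis and apply the semihexagon formula to both halves.
Fulmek treats the unweighted case. Byun also treats a variant of the
$q$-weighting, using the Schur function interpretation of semihexagon tilings
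and the principal specialization \cite[(7.105)]{Sta}. Recently, Lai
\cite[Section 3.2]{Lai} outlined a further derivation from a flipping theorem
for holes on three lines.

The semihexagon formula is equivalent to the shuffling theorem (see
Section~\ref{last}), so a proof that quotes it leaves the main work to the
proof of that formula. In \cite{CLP}, for $q=1$, this work consists of extending
an $(m-1)$-fold sum to a polynomial in $m$ variables, tracking its total degree
and one coefficient, and proving that it is skew-symmetric.

In this paper we move only one dent. When it slides by one step, all tilings
cancel except those containing one particular vertical lozenge, and that lozenge
acts as the moving dent of a semihexagon with one row fewer. So the signed count
is a polynomial in \emph{one} variable, and its degree is the number of other
dents. These dents supply all of its zeros. The theorem then has a short
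explanation: a lozenge crossing the axis contributes a polynomial that vanishes
at the dents, and a zero does not record whether its dent lies above or below
the axis.

Several ingredients come from earlier work. The sum over crossing lozenges
appears in \cite[Section 5]{LR}, and comparing two such sums term by term is the
idea of Byun and Fulmek. The row-by-row recurrence is the standard one for
Gelfand--Tsetlin patterns \cite{CLP}. Identifying a signed count by its zeros is
the method of \cite{CLP} and, in one variable, of Fischer \cite{Fis}. Our
sliding identity \eqref{slide} is an elementary counterpart of the three-term
relation for the inverse Kasteleyn matrix (see e.g.\ \cite[Section 6]{Pet}). What
we add is the use of this identity, proved by a direct cancellation, in place of
all the enumerative input of the earlier proofs.

\section{Shuffling theorems}

Let $x,y,n$ be nonnegative integers and put $N=x+y+n$. Let $U$ and $D$ be
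subsets of $[N]=\{1,\dots,N\}$ with $|U|=u$, $|D|=d$ and $|U\cup D|=n$. Draw the
lattice hexagon whose sides, clockwise from the top, have lengths
\[
x+n-u,\quad y+u,\quad y+d,\quad x+n-d,\quad y+d,\quad y+u .
\]
Its horizontal diagonal $l$ consists of $N$ unit segments, which we number from
the left. The \emph{doubly-dented hexagon} $H_{x,y}(U;D)$ is obtained by
deleting the up-pointing unit triangles based on the segments in $U$ and the
down-pointing ones based on the segments in $D$. We write $\M(R)$ for the number
of lozenge tilings of a region $R$.

Call $(U',D')$ a \emph{shuffle} of $(U,D)$ if $U'\cup D'=U\cup D$ and
$U'\cap D'=U\cap D$. Equivalently, the multiset sums $U'\uplus D'$ and
$U\uplus D$ are equal. We put $u'=|U'|$ and $d'=|D'|$. The next three statements
are Theorems 2.1, 2.3 and 2.4 of \cite{LR}.

\begin{thm}[Shuffling Theorem]\label{plain}
If $(U',D')$ is a shuffle of $(U,D)$ with $u'=u$ and $d'=d$, then
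\[
\frac{\M(H_{x,y}(U;D))}{\M(H_{x,y}(U';D'))}=\frac{V(U)V(D)}{V(U')V(D')}.
\]
\end{thm}

Next, let $B\subseteq[N]\setminus(U\cup D)$ be a set of \emph{barriers}, with
$|B|\le x$. A tiling of $H_{x,y}(U;D;B)$ is a tiling of $H_{x,y}(U;D)$ in which
no lozenge crosses $l$ at a position in $B$.

\begin{thm}[Generalized Shuffling Theorem]\label{general}
For every shuffle $(U',D')$ of $(U,D)$ and every such $B$,
\[
\frac{\M(H_{x,y}(U;D;B))}{\M(H_{x,y}(U';D';B))}
=\frac{V(U)V(D)\PP(u,d,y)}{V(U')V(D')\PP(u',d',y)}.
\]
\end{thm}

Finally, number the rows on each side of $l$ by $1,2,\dots$, starting at $l$. A
non-vertical lozenge is \emph{right-tilting} if its top side is shifted to the
right of its bottom side. Such a lozenge has weight $q^z$ in row $z$ above $l$,
and weight $q^{-z}$ in row $z$ below $l$. All other lozenges have weight $1$.
Let $\M_q$ denote the sum, over all tilings, of the product of the lozenge
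weights.

\begin{thm}[$q$-Shuffling Theorem]\label{main}
Under the hypotheses of Theorem \ref{general},
\begin{equation}\label{maineq}
\frac{\M_q(H_{x,y}(U;D;B))}{\M_q(H_{x,y}(U';D';B))}
=\frac{q^{e(u,d)}\,V_q(U)V_q(D)\PP_q(u,d,y)}
      {q^{e(u',d')}\,V_q(U')V_q(D')\PP_q(u',d',y)},
\end{equation}
where $e(u,d)=(d-x-n)\binom{y+d+1}{2}+(y+1)ud$.
\end{thm}

Letting $q\to1$ gives Theorem \ref{general}, which contains Theorem \ref{plain}.
It therefore suffices to prove Theorem \ref{main}.

\begin{rmk}
Besides evident misprints, we have corrected the power of $q$ in the May 2019
version of \cite{LR}, which has $yud$ in place of $(y+1)ud$. To see that this is
needed, take $x=y=0$, $U=\{1\}$, $D=\{2\}$, $U'=\{1,2\}$ and $D'=B=\emptyset$.
Each region has exactly one tiling, and it has no right-tilting lozenge. So the
ratio is $1$, as \eqref{maineq} states, whereas the uncorrected exponent gives
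$q^{-1}$.
\end{rmk}

\section{Proof of the main theorem}

Since \eqref{maineq} is an identity of rational functions, we may assume that
$q$ is real and $q>1$. For a set $A=\{a_1<\dots<a_m\}$ of positive integers, put
$\|A\|=\sum_i(a_i-i)$. Let $T(A)$ be the weighted tiling count of a semihexagon
with $m$ rows and dents $A$, weighted like the part of the hexagon above $l$.
Put $W(A)=q^{-\|A\|}T(A)$. In particular $T(\emptyset)=W(\emptyset)=1$.

We first recall how to remove the bottom row, for $m\geq1$. From left to right,
its triangles are $\up_1,\dn_1,\up_2,\dn_2,\dots$, and the last one points up.
Given a tiling, let $C$ be the set of $p$ for which $\dn_p$ is the lower half of
a vertical lozenge. Mark $\up_p$ for $p\in A$ and $\dn_p$ for $p\in C$, and let
$\omega(A,C)$ be the word in the letters $\up,\dn$ spelled by the marked
triangles. Each run of unmarked triangles must be tiled within the row. This can
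be done in one way if its length is even, and not at all otherwise. All runs are
even exactly when $\omega(A,C)$ is \emph{alternating}, by which we mean of the
form $\up\dn\up\cdots\dn\up$. In that case we write $C\prec A$. The rest of the
tiling is an arbitrary tiling of the semihexagon with $m-1$ rows and dents $C$.

If $C=\{p_1<\dots<p_{m-1}\}$ and $p_0=0$, then the right-tilting lozenges of the
bottom row are the $\up_p\cup\dn_p$ with $p_{i-1}<p<a_i$ for some $i$. There are
$\sum_i(a_i-p_{i-1}-1)=\|A\|-\|C\|$ of them. By induction the whole tiling has
$\|A\|$ right-tilting lozenges, and each loses one factor $q$ when the bottom
row is removed. Hence
\begin{equation}\label{row}
W(A)=\sum_{C\prec A}T(C).
\end{equation}
This also shows that $T(A)$ and $W(A)$ do not depend on the length of the base.

Put $g_j=q^j(q^j-1)$ and $\gamma_m=g_1g_2\cdots g_m=\prod_{i=1}^m(q^{m+1}-q^i)$,
with $\gamma_0=1$.

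\begin{lem}[One-dent Lemma]\label{dent}
If $|A|=m$ and $s\notin A$ is a positive integer, then
\[
W(A\cup\{s\})=\frac{W(A)}{\gamma_m}\prod_{t\in A}|q^s-q^t|.
\]
\end{lem}

\begin{proof}
Let $\sigma_A(s)=(-1)^{\#\{t\in A\,:\,t>s\}}$. Define
$f_A(s)=\sigma_A(s)W(A\cup\{s\})$ for $s\notin A$, and $f_A(s)=0$ for $s\in A$.
We show by induction on $m$ that, for all $s\ge1$,
\begin{equation}\label{poly}
f_A(s)=\frac{W(A)}{\gamma_m}\prod_{t\in A}(q^s-q^t).
\end{equation}
For $m=0$ both sides equal $1$. Let $m\ge1$.

We slide the extra dent from $s$ to $s+1$. For $r\in\{s,s+1\}$, let
$\omega_r(C)$ be the word $\omega(A,C)$ with an extra $\up$ inserted at the
place of $\up_r$. Then
\[
f_A(r)=\sigma_A(s)\sum_{C:\ \omega_r(C)\text{ alternating}}T(C).
\]
Indeed, for $r\notin A$ this is \eqref{row}, as $\sigma_A(r)=\sigma_A(s)$. For
$r\in A$ the word contains $\up\up$, so the sum is empty.

If $s\notin C$, then $\omega_{s+1}(C)=\omega_s(C)$, so $C$ cancels from
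$f_A(s+1)-f_A(s)$. Otherwise write $C=E\cup\{s\}$ with $s\notin E$. Split
$\omega(A,E)=vw$, where $w$ consists of the letters with index greater than $s$.
Then
\[
\omega_{s+1}(C)=v\,\dn\up\,w,\qquad \omega_s(C)=v\,\up\dn\,w .
\]
Neither word is alternating unless $vw$ is, that is, unless $E\prec A$. If
$E\prec A$, exactly one of them is alternating: the first if the length $|w|$ is
even, and the second if it is odd. So $T(C)$ survives with the sign
$\sigma_A(s)(-1)^{|w|}=\sigma_E(s)$. Since $\|C\|=\|E\|+s-m$, we obtain
\begin{equation}\label{slide}
f_A(s+1)-f_A(s)=q^{s-m}\sum_{E\prec A}q^{\|E\|}f_E(s),
\end{equation}
where the sets $E$ containing $s$ contribute zero.

By the induction hypothesis and \eqref{row}, the right-hand side of
\eqref{slide} equals $\sum_{j=1}^m\alpha_jq^{js}$, with coefficients independent
of $s$ and $\alpha_m=q^{-m}W(A)/\gamma_{m-1}$. Therefore
\[
f_A(s)=\alpha_0+\sum_{j=1}^m\frac{\alpha_j}{q^j-1}\,q^{js}
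\]
for some constant $\alpha_0$. This is a polynomial in $q^s$ of degree at most
$m$, in which $q^{ms}$ has the coefficient $W(A)/\gamma_m$. It vanishes at the
$m$ distinct points $q^t$, $t\in A$, and \eqref{poly} follows.
\end{proof}

Inserting the elements of $A$ into the empty set in increasing order, we get
$W(A)=V_q(A)>0$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $X\doteq Y$ if the quotient $X/Y$ is unchanged when $(U,D)$ is replaced by
a shuffle. Any factor that depends on $(U,D)$ only through $U\uplus D$ may thus
be dropped. This includes every function of $u+d$.

The part of the region above $l$ has $y$ more up-pointing than down-pointing
triangles. So the lozenges that cross $l$ occupy a $y$-element subset $S$ of
$[N]\setminus(U\cup D\cup B)$. Such subsets exist because $|B|\le x$, and they
are the same for all shuffles. Removing these lozenges leaves a semihexagon with
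dents $U\cup S$ and an inverted one with dents $D\cup S$.

Reflect the lower one in $l$, which exchanges the two kinds of non-vertical
lozenges. Its row $z$ then has $N-z+1$ up-pointing triangles, of which
$y+d-z+1$ are dents or belong to vertical lozenges. The row therefore has
$x+n-d$ non-vertical lozenges, so its original weight is $q^{-z(x+n-d)}$ times
its weight in $T(D\cup S)$. Hence the tilings with a given $S$ have total weight
\begin{equation}\label{cut}
Z_S=q^{(d-x-n)\binom{y+d+1}{2}}\cdot q^{\|U\cup S\|+\|D\cup S\|}\cdot
W(U\cup S)\,W(D\cup S)>0 .
\end{equation}

The middle factor is $\doteq q^{ud}$, because
\[
\|U\cup S\|+\|D\cup S\|
=ud+\sum_{t\in U\uplus D}t+2\sum_{t\in S}t-\binom{y+u+d+1}{2}-\binom{y+1}{2}.
\]

For the last factor, insert the elements of $S$ one at a time into both $U$ and
$D$. Suppose that a set $S_0$ of $k$ elements has been inserted. By Lemma
\ref{dent}, the next element $s$ multiplies the product of the two $W$'s by
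\[
\frac{1}{\gamma_{u+k}\gamma_{d+k}}
\prod_{t\in U\uplus D}|q^s-q^t|\prod_{t\in S_0}(q^s-q^t)^2
\doteq\frac{1}{\gamma_{u+k}\gamma_{d+k}} .
\]
These factors make up MacMahon's product. Indeed, telescoping \eqref{PPq} in $j$
gives
\[
q^{udy}\PP_q(u,d,y)
=\prod_{k=0}^{y-1}\prod_{i=1}^{u}\frac{g_{i+d+k}}{g_{i+k}}
=\prod_{k=0}^{y-1}\frac{\gamma_{u+d+k}\,\gamma_k}{\gamma_{u+k}\,\gamma_{d+k}}
\doteq\prod_{k=0}^{y-1}\frac{1}{\gamma_{u+k}\gamma_{d+k}} .
\]
Thus \eqref{cut} becomes
\begin{equation}\label{termwise}
Z_S\doteq q^{e(u,d)}\,V_q(U)V_q(D)\PP_q(u,d,y).
\end{equation}
The right-hand side does not involve $S$, so summing over $S$ proves
\eqref{maineq}.
\end{proof}

\section{Further remarks and future directions}\label{last}

(1). The shuffling theorem contains the weighted semihexagon formula. Take $y=0$,
and compare $(U,D)=(A\cup\{s\},\emptyset)$ with $(U',D')=(A,\{s\})$. The two
regions have the generating functions $T(A\cup\{s\})$ and $q^{s-N}T(A)$, and
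\eqref{maineq} becomes exactly Lemma \ref{dent}. Hence every proof of Theorem
\ref{main} also proves $T(A)=q^{\|A\|}V_q(A)$, unless it assumes it. This formula
has well-known derivations through the Vandermonde determinant as well. The
cancellation \eqref{slide} is what allows us to do without them.

\medskip

(2). As in \cite{Byun,Ful}, the comparison \eqref{termwise} holds for each $S$
separately. So \eqref{maineq} remains true if every tiling receives an extra
weight $\phi(S)$, where $\phi$ is any function for which the denominator is
nonzero. Barriers are the case in which $\phi$ is the indicator of
$S\cap B=\emptyset$. This is why $B$ is absent from the answer.

\medskip

(3). Although \eqref{slide} is proved by matching terms, the passage from
\eqref{slide} to \eqref{poly} is algebraic. Our argument therefore does not
supply the bijective proof asked for in \cite[Remark 2.2]{LR}.

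\end{document}
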